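\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathrm{P}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Cohomological rigidity for small covers over prisms]
{A short proof of cohomological rigidity for small covers over prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cao and L\"u that small covers over a 3-dimensional prism are determined up to homeomorphism by their mod 2 cohomology rings, and we recover the number of homeomorphism types. Such a small cover is a finite quotient of the product of a surface and a circle, so the required homeomorphisms come from the classification of surfaces. The resulting types are distinguished by means of one cohomology class, the sum of the ceiling and the floor of the prism.
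\end{abstract}

\maketitle

\section{Introduction}

Small covers were defined by Davis and Januszkiewicz~\cite{dj} in 1991. They are the closed $r$-manifolds with a locally standard $(\Z_2)^r$-action whose orbit space is a simple convex polytope $P$. Each of them is described by a coloring $\lambda$ of the facets of $P$, from which one can both rebuild the manifold $M(\lambda)$ and write down its mod 2 cohomology ring. The cohomological rigidity problem asks for which $P$ this ring determines the manifold (see \cite[Problem 4.6]{cms}). The answer is positive for cubes \cite{km} and negative for some products of two simplices \cite{m}.

Let $\Pol^3(m)$ be the product of an $m$-gon and an interval, $m\geq 3$. The small covers over $\Pol^3(m)$ were counted up to equivariant diffeomorphism in \cite{ccl}. Cao and L\"u~\cite{cl} then proved the following two theorems.

\begin{thm}[Cohomological rigidity]\label{RIGIDITY}
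Let $M$ and $M'$ be small covers over $\Pol^3(m)$. Then $M$ is homeomorphic to $M'$ if and only if $H^*(M;\Z_2)\cong H^*(M';\Z_2)$ as graded rings.
\end{thm}

\begin{thm}[Number of homeomorphism classes]\label{NUMBER}
The small covers over $\Pol^3(m)$ fall into $N(m)$ homeomorphism classes, where $N(3)=2$, $N(4)=4$, and for $m\geq 5$
$$N(m)=\begin{cases}
6+\sum_{0\leq n\leq m/2}(\lfloor n/2\rfloor+1) & \text{if $m$ is even,}\\[2pt]
4+\sum_{1\leq n\leq m/2}(\lfloor n/2\rfloor+1) & \text{if $m$ is odd.}
\end{cases}$$
\end{thm}

The proof in \cite{cl}, which is the only one known to us, uses seven cut-and-paste moves to bring colorings to canonical forms. It then separates these forms by choosing bases of their cohomology and counting the matrices of rank one and two in certain linear families.

The purpose of this paper is to prove both theorems without those reductions and counts. We use two observations.
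\begin{enumerate}
\item[$\bullet$] The manifold $M(\lambda)$ is determined by the surface lying over a horizontal slice of the prism, together with two involutions. This surface is a double cover of a closed surface, or is obtained from a branched cover of a sphere with holes. In both cases it is enough to lift a homeomorphism of the base.
\item[$\bullet$] Let $c$ and $f$ be the cohomology classes of the ceiling and the floor, and put $u=c+f$, so that $c^2=cu$. For $m\geq 5$ the ring detects whether $u$ vanishes. The one parameter that is hard to detect is the rank of multiplication by $u$, and in the case where it is needed, the equation $c^2=cu$ singles out $u$.
\end{enumerate}
Apart from textbook topology, we use only the basic results of \cite{dj}. No result of \cite{cl} is assumed, and the cases $m=3,4$ are included.

\begin{rem}
Several ideas come from earlier work. From \cite{cl} we take the division into trivial and nontrivial colorings, the numbers $n$ and $k$ (there $n_\lambda$ and $m_\lambda$), and the invariants $\Delta$ and $w_1$. The rank of a square-zero class is used there to separate one pair of manifolds, and Lemma~\ref{run} below is their operation $\bar{\mathrm{O}}_{21}$ with a different proof. The circle bundles of Subsection~\ref{triv} are among the projective bundles studied by Kuroki and L\"u~\cite{kl}, and Lemma~\ref{surface} is the classical classification of free involutions on surfaces \cite{a,d}. Erokhovets \cite[Remark 4.31]{e} pointed out that orientable small covers over prisms with $m\geq4$ are Seifert fibered. Our Proposition~\ref{top2} follows the pattern of the classification of local circle actions \cite{or,f}, though it does not rely on it. In dimension four, Choi~\cite{c} proved a related rigidity theorem by detecting whether a single class vanishes.
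\end{rem}

Section~\ref{theory} recalls what we need about small covers. Section~\ref{middle} constructs the homeomorphisms, and Section~\ref{cohomology} computes the ring invariants. The two theorems are deduced in Section~\ref{proofs}.

\section{Basic theory of small covers}\label{theory}

All cohomology has coefficients in $\Z_2$. The top cohomology group of a closed connected manifold is identified with $\Z_2$.

\subsection{Colorings and cohomology}
The following facts are from \cite{dj}. A \emph{coloring} of a simple $r$-polytope $P$ assigns a vector $\lambda(F)\in(\Z_2)^r$ to each facet $F$, so that the colors at each vertex form a basis. The small covers over $P$ are the manifolds
$$M(\lambda)=P\times(\Z_2)^r\big/\,(p,v)\sim(p,v+\lambda(F))\quad\text{for } p\in F.$$
Composing $\lambda$ with a linear automorphism does not change the homeomorphism type.

The preimage of a facet $F$ in $M(\lambda)$ is the small cover over $F$ given by the colors modulo $\lambda(F)$. We write $F$ also for its Poincar\'e dual class. These classes generate the ring $H^*(M(\lambda))$, with the following defining relations: a product of facets with empty intersection is zero, and $\sum_F\ell(\lambda(F))F=0$ for every linear form $\ell$ on $(\Z_2)^r$. The product of the $r$ facets at a vertex is $1$, and the first Stiefel--Whitney class is $\sum_F F$.

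\subsection{Prisms}
Write $\Pol^3(m)=Q\times[0,1]$, where $Q$ is a polygon with consecutive edges $q_i$, $i\in\Z/m$. The facets are the ceiling $c=Q\times\{1\}$, the floor $f=Q\times\{0\}$ and the sides $s_i=q_i\times[0,1]$. For a coloring $\lambda$ with values in $V=(\Z_2)^3$, put
$$a=\lambda(c),\qquad b=\lambda(f),\qquad v_i=\lambda(s_i),\qquad G=\langle a,b\rangle.$$
Following \cite{cl}, we call $\lambda$ \emph{trivial} if $a=b$ and \emph{nontrivial} otherwise.

Write $M=M(\lambda)$, $H^i=H^i(M)$ and $w_1=w_1(M)$. Then $\dim H^1=m-1$. Since $cf=0$, the class
$$u=c+f$$
satisfies $c^2=cu$. Let $\Sigma\subset M$ be the preimage of the ceiling. It is a closed connected surface with $\dim H^1(\Sigma)=m-2$.

\section{The middle surface and homeomorphisms}\label{middle}

Define
\begin{align*}
X&=Q\times V\big/\,(p,v)\sim(p,v+v_i)\quad\text{for }p\in q_i,\\
C&=[0,1]\times G\big/\,(1,g)\sim(1,g+a),\ (0,g)\sim(0,g+b).
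\end{align*}
The \emph{middle surface} $X$, which may be disconnected, is the part of $M$ over $Q\times\{\frac12\}$. We identify $C$ with the unit circle in $\mathbb{C}$, so that $a$ acts by $z\mapsto\bar z$ and, if $b\neq a$, then $b$ acts by $z\mapsto-\bar z$. The fibers of the map $([p,v],[t,g])\mapsto[(p,t),v+g]$ from $X\times C$ onto $M$ are the orbits of the diagonal action of $G$. Hence
\begin{equation}\label{quot}
M\cong(X\times C)/G.
\end{equation}

\subsection{Trivial colorings}\label{triv}
Suppose that $a=b$. Since $a\notin\langle v_i,v_{i+1}\rangle$ for all $i$, the group $G$ acts freely on $X$, and $X/G=\Sigma$. Let $L$ be the real line bundle of this double cover. By (\ref{quot}), $M$ is the unit circle bundle of $\R\oplus L$ over $\Sigma$. The class $c$ is dual to a section with normal bundle $L$, and $s_i$ is the pullback of $q_i\in H^1(\Sigma)$. The Leray--Hirsch theorem gives
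\begin{equation}\label{LH}
H^*(M)=H^*(\Sigma)\oplus c\,H^*(\Sigma),
\end{equation}
a free $H^*(\Sigma)$-module on $1$ and $c$.

Split $V=\langle a\rangle\oplus V'$ and write $v_i=\alpha_ia+v_i'$. One of the linear relations reads $u=\sum\alpha_is_i$, so $u\in H^1(\Sigma)$. Restricting $u=c+f$ to $\Sigma$ shows that $u=w_1(L)$. Thus \emph{the pair $(\Sigma,u)$ determines $M$}. With $w=w_1(\Sigma)=\sum s_i$, we also have
\begin{equation}\label{w1}
w_1=u+w.
\end{equation}

Every pair $(\Sigma,u)$ with $\dim H^1(\Sigma)=m-2$ occurs, because the $\alpha_i$ and the coloring $(v_i')$ of $Q$ are arbitrary. Indeed, two alternating colors give the orientable surface when $m$ is even, and three colors give the nonorientable one.

\begin{lem}\label{surface}
Let $\Sigma$ be a closed connected surface, $w=w_1(\Sigma)$ and $u\in H^1(\Sigma)$. Up to homeomorphism, the pair $(\Sigma,u)$ is determined by $\dim H^1(\Sigma)$ and by which of the classes $w$, $u$, $u+w$, $u^2$ vanish.
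\end{lem}

\begin{proof}
We use the classification of surfaces in the following form. Two compact connected surfaces with the same Euler characteristic, orientability and number of boundary circles are homeomorphic. The homeomorphism can be prescribed on the boundary, provided in the orientable case that it preserves the boundary orientations for some orientations of the two surfaces.

This settles the case $u=0$. If $u\neq0$, represent its dual by disjoint circles and join them by bands into one simple closed curve $\gamma$, which is nonseparating. Cutting along $\gamma$ gives a connected surface with Euler characteristic $\chi(\Sigma)$. It has one boundary circle if $u^2\neq0$, and two otherwise. It is orientable exactly when $w\in\{0,u\}$, since $\{0,u\}$ is the kernel of $H^1(\Sigma)\to H^1(\Sigma\setminus\gamma)$.

Given two pairs with the same data, choose a homeomorphism between the boundaries of the cut surfaces that commutes with the regluing involutions. The orientation proviso matters only for orientable cut surfaces with two boundary circles. It holds there, because in both pairs the regluing reverses the boundary orientation exactly when $w=0$. Extending and regluing, we obtain a homeomorphism that matches the curves, and hence the classes.
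\end{proof}

\begin{prop}\label{top1}
For fixed $m$, the small cover of a trivial coloring is determined up to homeomorphism by its type in the following table.
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Type & Condition & Occurs exactly for\\
\hline
$T_1$ & $w=0$, $u=0$ & $m$ even\\
$T_2$ & $w=0$, $u\neq0$ & $m$ even\\
$T_3$ & $w\neq0$, $u=0$ & $m\geq3$\\
$T_4$ & $u=w\neq0$ & $m\geq3$\\
$T_5$ & $u,w$ linearly independent, $u^2\neq0$ & $m\geq4$\\
$T_6$ & $u,w$ linearly independent, $u^2=0$ & $m\geq5$\\
\hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
On $\Sigma$ we have $u^2=uw$ and $w^2\equiv\chi(\Sigma)\equiv m\pmod 2$, so the type determines the data of Lemma~\ref{surface}. For the last column, recall that if $w\neq0$, then $H^1(\Sigma)$ has an orthonormal basis of $m-2$ elements whose sum is $w$.
\end{proof}

\subsection{Nontrivial colorings}
Suppose that $a\neq b$, and put $d=a+b$. Then $d$ acts on $C$ by $z\mapsto-z$. A plane in $V$ avoids $a$ and $b$ exactly when it meets $G$ in $\{0,d\}$. So the coloring condition says that
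\begin{equation}\label{cond}
\text{each pair }\{v_i,v_{i+1}\}\text{ has the form }\{v,d\}\text{ or }\{v,v+d\}\text{ with }v\notin G.
\end{equation}

\begin{defn}
Let $D=\{j\mid v_j=d\}$ and $n=|D|$. For $j\in D$ put $g_j=v_{j-1}+v_{j+1}\in G$, and let $k$ be the number of $j\in D$ with $g_j\in\{a,b\}$. A \emph{run} is a connected component of $\bigcup_{i\notin D}q_i$.
\end{defn}

No two elements of $D$ are adjacent, so there are $\max(n,1)$ runs. The successive differences in the cyclic sequence $(v_i)_{i\notin D}$ are the $g_j$ and $m-2n$ copies of $d$. They add up to zero, so
\begin{equation}\label{sum}
\sum_{j\in D}g_j=md.
\end{equation}
Conversely, any set $D$ of pairwise nonadjacent indices and any $g_j\in G$ satisfying (\ref{sum}) come from a coloring: start with a color outside $G$ and go around $Q$. Hence the pairs $(n,k)$ that occur are exactly those with
\begin{equation}\label{range}
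0\leq k\leq n\leq m/2,\qquad k\text{ even},\qquad n>0\text{ if $m$ is odd}.
\end{equation}

\begin{lem}\label{run}
Adding $d$ to all the colors on one run does not change the homeomorphism type of $M$.
\end{lem}

\begin{proof}
The result is a coloring by (\ref{cond}). Fix $e\notin G$. By (\ref{quot}), $M$ is obtained from $Q\times\{0,e\}\times C$ by the identifications
\begin{align*}
(p,0,z)&\sim(p,e,(v_i+e)\cdot z) &&\text{for }p\in q_i,\ i\notin D,\\
(p,v,z)&\sim(p,v,-z) &&\text{for }p\in q_j,\ j\in D.
\end{align*}
The runs are disjoint closed sets, so there is a continuous function $h:Q\to[0,\pi]$ equal to $\pi$ on the chosen run and to $0$ on the others. Rotate each circle $\{(p,e)\}\times C$ through the angle $h(p)$, and leave $Q\times\{0\}\times C$ fixed. This carries the old identifications to the new ones.
\end{proof}

\begin{prop}\label{top2}
For fixed $m$, the small cover of a nontrivial coloring is determined up to homeomorphism by $(n,k)$.
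\end{prop}

\begin{proof}
Let $\lambda$ and $\lambda'$ have the same $(n,k)$. We may assume that they have the same $a$ and $b$. Choose a bijection $\sigma:D\to D'$ with $g_j+g'_{\sigma(j)}\in\{0,d\}$ for all $j$. By (\ref{sum}), the value $d$ occurs an even number of times. For $n\geq2$, Lemma~\ref{run} lets us add $d$ to two cyclically consecutive $g_j$, and hence to any even number of them. So we may assume that $g_j=g'_{\sigma(j)}$ for all $j$.

Let $E$ be the compact surface defined like $X$, but with the identifications made only for $i\notin D$. Then $X$ is obtained from $E$ by identifying $x$ with $d\cdot x$ for $x\in\partial E$. The quotient $B=E/G$ consists of two copies of $Q$ glued along the runs. It is therefore a sphere with $n$ holes, one for each $j\in D$. Mark on $B$ the $m-2n$ vertices $q_i\cap q_{i+1}$ with $i,i+1\notin D$.

Away from the marked points, $E\to B$ is a principal $G$-covering. A loop around the $j$-th hole crosses $q_{j-1}$ and $q_{j+1}$, so its monodromy is $g_j$. A loop around a marked point has monodromy $v_i+v_{i+1}=d$. These loops generate the first homology of the complement of the marked points. As $G$ is abelian, their monodromies determine the covering.

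Take a homeomorphism $B\to B'$ that matches the marked points and matches the holes according to $\sigma$. It preserves the monodromy, so it lifts to a $G$-equivariant homeomorphism of the coverings. Filling in the punctures extends the lift to $E\to E'$. This induces a $G$-equivariant homeomorphism $X\to X'$, and (\ref{quot}) finishes the proof.
\end{proof}

\section{Mod 2 cohomology rings and their invariants}\label{cohomology}

\subsection{The invariants}
For $x\in H^1$, let $\rk x$ be the rank of multiplication by $x$ from $H^1$ to $H^2$. Squaring is linear on $H^1$, and we put
$$K=\{x\in H^1\mid x^2=0\},\qquad \Delta=\dim K.$$
Graded ring isomorphisms preserve $K$ and $\rk$. They also preserve $w_1$. Indeed, Wu's formula \cite[\S 11]{ms} gives
$$w_1xy=Sq^1(xy)=x^2y+xy^2\qquad(x,y\in H^1),$$
and this determines $w_1$ by Poincar\'e duality, since the products $xy$ span $H^2$.

\begin{lem}\label{ceiling}
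For every coloring, $\rk c=m-2$ and $\{x\in H^1\mid cx=0\}=\{0,f\}$.
\end{lem}

\begin{proof}
The restriction $H^1\to H^1(\Sigma)$ is onto, as it sends $s_i$ to $q_i$. Since $cxy=\langle xy,[\Sigma]\rangle$, Poincar\'e duality on $M$ and $\Sigma$ shows that $cx=0$ exactly when $x|_\Sigma=0$. So the rank is $m-2$ and the kernel is a line. This line contains $f$, which is nonzero because $fs_1s_2=1$.
\end{proof}

\subsection{Calculation for trivial colorings}

\begin{lem}\label{alg1}
Let $\lambda$ be trivial, and put $Y=\{y\in H^1(\Sigma)\mid wy=0\}$. Then $K=Y\oplus\langle c\rangle$ if $u=0$, and $K=Y$ otherwise. Every $y\in Y$ has $\rk y\leq2$.
\end{lem}

\begin{proof}
For $y\in H^1(\Sigma)$ and $t\in\Z_2$ we have $(y+tc)^2=wy+tcu$. By (\ref{LH}), this vanishes exactly when $wy=0$ and $tu=0$. Moreover $yH^1\subset H^2(\Sigma)+\langle cy\rangle$.
\end{proof}

\subsection{Calculation for nontrivial colorings}
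Fix $e\notin G$ and write $v_i=e+\alpha_ia+\beta_id$ for $i\notin D$. In the basis $e,a,d$, the linear relations are
\begin{equation}\label{rel}
\sum_{i\notin D}s_i=0,\qquad u=\sum_{i\notin D}\alpha_is_i,\qquad
f=\sum_{j\in D}s_j+\sum_{i\notin D}\beta_is_i.
\end{equation}
Thus $H^1$ is spanned by the sides, subject only to the first relation.

Consider the linear forms $\phi_i(x)=xs_is_{i+1}$ on $H^1$. We have $\phi_i(c)=\phi_i(f)=1$, and $\phi_i(s_l)=0$ for $l\neq i,i+1$. Applying $\phi_i$ to the first and third relations determines $\phi_i(s_i)$ and $\phi_i(s_{i+1})$. The result, for $x=\sum x_ls_l$, is
\begin{equation}\label{phi}
\phi_i(x)=x_i+x_{i+1}\quad(i,i+1\notin D),\qquad
\phi_{j-1}(x)=\phi_j(x)=x_j\quad(j\in D).
\end{equation}
In this case we put $Y=\bigcap_i\ker\phi_i$. Then $u\in Y$ and $c,f\notin Y$. By (\ref{phi}), $Y$ consists of the classes whose coefficients vanish on $D$ and are constant on each run. Hence
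\begin{equation}\label{dimY}
\dim Y=\max(n,1)-1.
\end{equation}

\begin{lem}\label{alg2}
Let $\lambda$ be nontrivial.
\begin{enumerate}
\item Every $y\in Y$ has $\rk y\leq n$, and $\rk u=k$.
\item $K=Y\oplus\langle c\rangle$ if $u=0$, and $K=Y$ otherwise.
\item If $u\neq0$, then $u$ is the only $y\in K$ such that $x^2=xy\neq0$ for some $x\in H^1$.
\item $w_1=0$ if and only if $n=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y=\sum y_ls_l\in Y$. By adding the first relation of (\ref{rel}) if necessary, we can make the coefficients vanish on any one run. Therefore
\begin{equation}\label{kill}
ys_i=0\ \text{ for }i\notin D,\qquad\text{and so}\qquad Y\cdot Y=0.
\end{equation}
For $j\in D$ the same relation gives $s_{j-1}s_j=s_js_{j+1}$, so $ys_j=(y_{j-1}+y_{j+1})s_js_{j+1}$. The classes $s_js_{j+1}$, $j\in D$, are linearly independent, because $\phi_j(x)=x_j$. Thus $\rk y$ is the number of $j\in D$ with $y_{j-1}\neq y_{j+1}$. For $y=u$ this condition is $\alpha_{j-1}\neq\alpha_{j+1}$, that is, $g_j\in\{a,b\}$.

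(2) We claim that for $x\in H^1$ and $y\in Y$,
\begin{equation}\label{key}
x^2=xy\quad\Longrightarrow\quad x\in Y\oplus\langle c\rangle.
\end{equation}
For $i\notin D$ and all $x\in H^1$ we have
$$x^2s_i=xs_i(s_{i-1}+s_{i+1})=\phi_{i-1}(x)+\phi_i(x).$$
Indeed, the first equality is linear in $x$. It holds for $x=s_l$ with $l\neq i$, because nonadjacent sides are disjoint and no three sides meet, and these $s_l$ span $H^1$ by (\ref{rel}). Now if $x^2=xy$, then (\ref{kill}) gives $\phi_{i-1}(x)=\phi_i(x)$ for $i\notin D$. The same holds for $i\in D$ by (\ref{phi}). So all $\phi_i(x)$ are equal, and $x$ or $x+c$ lies in $Y$. This proves (\ref{key}).

Taking $y=0$ and using (\ref{kill}), we get $Y\subset K\subset Y\oplus\langle c\rangle$. Since $u\neq f$, Lemma~\ref{ceiling} shows that $c^2=cu$ vanishes exactly when $u=0$.

(3) For $y=u$ take $x=c$. Conversely, let $x^2=xy\neq0$ with $y\in K=Y$. Then $x\in c+Y$ by (\ref{key}) and (\ref{kill}), and so $cy=xy=x^2=c^2=cu$. By Lemma~\ref{ceiling}, $y+u\in\{0,f\}\cap Y=\{0\}$.

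(4) By (\ref{rel}), $w_1=u+\sum_{j\in D}s_j$. If $n=0$, then $w_1=u\in Y=0$. If $j\in D$, then $\phi_j(w_1)=1$.
\end{proof}

\section{Proofs of Theorems~\ref{RIGIDITY} and~\ref{NUMBER}}\label{proofs}

Homeomorphic manifolds have isomorphic cohomology rings. We show that the ring determines the homeomorphism type, and count the types as we go.

\medskip
(A) \emph{Case $m\geq5$.} If $u=0$, then $K$ contains the class $c$, of rank $m-2$. If $u\neq0$, then by Lemmas~\ref{alg1} and~\ref{alg2} every element of $K$ has rank at most $m/2<m-2$. So the ring determines whether $u=0$. It therefore determines $\dim Y$, which is $\Delta-1$ if $u=0$ and $\Delta$ otherwise. By Lemma~\ref{alg1} and (\ref{dimY}),
$$\dim Y=\begin{cases}
m-2 & \text{if $\lambda$ is trivial and $w=0$,}\\
m-3 & \text{if $\lambda$ is trivial and $w\neq0$,}\\
\max(n,1)-1<m-3 & \text{if $\lambda$ is nontrivial.}
\end{cases}$$
Hence the ring determines which of these three cases holds.

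If $\lambda$ is trivial, we now know whether $u$ and $w$ vanish. By (\ref{w1}) we have $w_1=u+w$, and $w_1^2=u^2+m$ in the subgroup $H^2(\Sigma)=\Z_2$ of $H^2$. So the ring also determines whether $u+w$ and $u^2$ vanish. It thus determines the type $T_i$, and Proposition~\ref{top1} applies.

If $\lambda$ is nontrivial, then $n=0$ when $w_1=0$, and $n=\dim Y+1$ otherwise. The class $u$ is either zero or characterized in the ring by Lemma~\ref{alg2}(3), and $k=\rk u$. So the ring determines $(n,k)$, and Proposition~\ref{top2} applies.

Consequently there is exactly one homeomorphism class for each type $T_i$ that occurs and one for each pair $(n,k)$ in (\ref{range}). There are six types for even $m$ and four for odd $m$, and each admissible $n$ allows $\lfloor n/2\rfloor+1$ values of $k$. This gives the formula for $N(m)$.

\medskip
(B) \emph{Case $m=4$.} Every coloring of the cube has two opposite facets of the same color. Indeed, if $\lambda$ is nontrivial, then either $n=2$, or by (\ref{cond}) three consecutive sides have colors $v,v+d,v$. Taking such a pair as ceiling and floor, we may assume that $\lambda$ has one of the types $T_1,\dots,T_5$.

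Type $T_3$ is the product of a Klein bottle and a circle. So is $T_2$, because by Lemma~\ref{surface} we may take $u$ to be pulled back from one factor of $\Sigma=S^1\times S^1$. By Lemma~\ref{alg1}, the types $T_1,T_3,T_4,T_5$ have $\Delta=3,2,1,1$, and $w_1$ vanishes for $T_4$ but not for $T_5$. So there are four homeomorphism classes, with pairwise nonisomorphic rings.

\medskip
(C) \emph{Case $m=3$.} A nontrivial coloring has side colors $d,v,v+d$. Then $X$ consists of two copies of $\R P^2$ interchanged by $a$, and by (\ref{quot}), $M$ is the mapping torus of $d$ acting on one copy. This map is given by $\mathrm{diag}(1,-1,-1)\in SO(3)$, so it is isotopic to the identity. Hence $M\cong\R P^2\times S^1$, the manifold of type $T_3$. Only $T_3$ and $T_4$ remain, and $w_1$ distinguishes their rings. Thus $N(3)=2$, and both theorems are proved. \qed

\end{document}
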